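\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\mc}{\tau_{\max}}

\begin{document}

\title{Star partitions, MAX MIN vertex covers and Betti tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite simple graph on $n$ vertices, none of them isolated, has a minimal vertex cover with at least $2\sqrt{n}-2$ elements. H\`a and Hibi classified the graphs for which this bound is exact and determined the size of the Betti tables of their edge ideals. We give a short, self-contained proof of their theorem, based on an arbitrary partition of the vertices into stars. We also recover their description of the projective dimensions that occur in regularity one.
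\end{abstract}

\maketitle

\section{Introduction}

Edge ideals allow questions about free resolutions to be studied through the combinatorics of finite graphs. Let $G$ be a simple graph with vertex set $V_G=\{x_1,\dots,x_n\}$ and edge set $E_G$. We always assume that $n\ge 2$ and that no vertex is isolated. For a field $K$, the \emph{edge ideal} of $G$ (see \cite{V}) is
$$I(G)=\langle x_ix_j \mid \{x_i,x_j\}\in E_G\rangle\subseteq S=K[x_1,\dots,x_n].$$
The projective dimension $\pd(G)$ and the regularity $\reg(G)$ of $S/I(G)$ determine the width and the height of its Betti table. H\`a and Hibi \cite{HH} asked the following.

\begin{question}\label{question}
Which pairs $(\pd(G),\reg(G))$ arise from graphs on $n$ vertices?
\end{question}

Erey and Hibi \cite{EH} have answered this for connected bipartite graphs. For general graphs, the results of \cite{HH} rest on the largest size $\mc(G)$ of a minimal vertex cover, which satisfies $\pd(G)\ge\mc(G)$ and
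\begin{equation}\label{eq.tau}
\mc(G)\ge 2\sqrt n-2.
\end{equation}
In this form, (\ref{eq.tau}) is due to Costa, Haeusler, Laber and Nogueira \cite{CHLN}. As a bound on the independent domination number $n-\mc(G)$, it goes back to Bollob\'as and Cockayne \cite{BC} and Favaron \cite{F}; see the survey \cite{GH}.

Our purpose is to give a simple proof of the main theorem of \cite{HH}, which concerns equality in (\ref{eq.tau}). For $s\ge2$, let $H_s$ be obtained from the complete graph $K_s$ by attaching $s-1$ pendant vertices to each vertex. Write $2K_2$ for a pair of disjoint edges and $C_4$ for the $4$-cycle.

\medskip

\noindent\textbf{Theorem \ref{thm.reg}.} If a graph $G$ on $n$ vertices has $\mc(G)=2\sqrt n-2$, then one of the following holds:
\begin{enumerate}
\item $G=2K_2$ and $(\pd(G),\reg(G))=(2,2)$;
\item $G=C_4$ and $(\pd(G),\reg(G))=(3,1)$;
\item $G=H_{\sqrt n}$ and $(\pd(G),\reg(G))=(2\sqrt n-2,1)$.
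\end{enumerate}

\medskip

The substance of this theorem is the following classification.

\medskip

\noindent\textbf{Theorem \ref{classification}.} The graphs on $n=s^2$ vertices with $\mc(G)=2s-2$ are exactly $H_s$ and, when $s=2$, also $2K_2$ and $C_4$.

\medskip

The proof in \cite{HH} decomposes a largest minimal vertex cover, proves an exchange inequality for its parts, and follows the equality conditions through two cases with several subcases each. We instead take any partition of $V_G$ into stars. One count gives (\ref{eq.tau}). When equality holds and $n>4$, the same count shows that \emph{the center of each star is omitted by exactly one minimal vertex cover}, and all edges of $G$ can be read off from these covers. No exchange argument, induction or reduction to connected graphs is needed, and only $n=4$ is treated separately.

The count is essentially that of Bollob\'as and Cockayne \cite{BC}, who apply it to a minimum dominating set in which every vertex has an external private neighbor. We replace that set with the stars of a minimal edge cover, a device familiar from Gallai's theorem \cite{Ga}. What we add is the uniqueness argument in the case of equality. Apart from \cite{HH}, the closest work on that case is by Brigham, Carrington and Vitray \cite{BCV}. They give a general characterization of the connected graphs with independent domination number $\lfloor n+2-2\sqrt n\rfloor$ and derive from it the structure of these graphs when $n$ is a square. We have seen only the abstract of \cite{BCV}, so the comparison of proofs above is with \cite{HH}.

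The computation that takes us from Theorem \ref{classification} to Theorem \ref{thm.reg} also yields the other main result of \cite{HH}.

\medskip

\noindent\textbf{Theorem \ref{thm.spec}.} Let $n\ge2$ and $p$ be integers. Some graph on $n$ vertices has $(\pd(G),\reg(G))=(p,1)$ if and only if $2\sqrt n-2\le p\le n-1$.

\medskip

Section \ref{sec.graph} fixes notation and states the textbook algebra that we use. Section \ref{sec.bound} proves (\ref{eq.tau}) and shows that it is sharp. Section \ref{sec.class} proves the three theorems above. The proof of the classification uses no algebra and no outside result.

\section{Vertex covers and algebraic invariants}\label{sec.graph}

We write $N_G(v)$ for the set of neighbors of a vertex $v$.

\begin{defn}
A set $W\subseteq V_G$ is a \emph{vertex cover} if it meets every edge. It is \emph{minimal} if it is so with respect to inclusion. The largest cardinality of a minimal vertex cover is denoted by $\mc(G)$.
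\end{defn}

A vertex cover that omits $v$ contains $N_G(v)$. Also, \emph{any one vertex, and any two nonadjacent vertices, are omitted by some minimal vertex cover}. Indeed, the remaining vertices form a vertex cover, and this contains a minimal one.

\begin{defn}
For a nonzero finitely generated graded $S$-module $M$ with graded Betti numbers $\beta_{i,j}(M)$, the invariants $\pd(M)$ and $\reg(M)$ are the largest values of $i$ and of $j-i$, respectively, for which $\beta_{i,j}(M)\ne0$.
\end{defn}

We use three standard facts; see \cite[Chapter 1]{BH} for background.
\begin{enumerate}
\item[(A)] The quotient of $S$ by a regular sequence of $d$ forms of degree $e\ge1$ is minimally resolved by the Koszul complex. It has projective dimension $d$ and regularity $d(e-1)$.
\item[(B)] If $0\to M'\to M\to M''\to0$ is a graded exact sequence, then $\pd(M)\le\max\{\pd(M'),\pd(M'')\}$, and likewise for $\reg$.
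\item[(C)] We have $\mc(G)\le\pd(G)\le n-1$.
\end{enumerate}
Fact (B) follows from the long exact sequence of Tor. For (C), the associated primes of $S/I(G)$ are the ideals $\langle W\rangle$ with $W$ a minimal vertex cover, and none of them is $\langle V_G\rangle$. Hence $1\le\depth S/I(G)\le n-|W|$ for each such $W$ \cite[Proposition 1.2.13]{BH}. Now apply the Auslander--Buchsbaum formula $\pd(G)=n-\depth S/I(G)$.

\section{Star partitions and the bound $\mc(G)\ge2\sqrt n-2$}\label{sec.bound}

In this section we prove (\ref{eq.tau}) in a form that also controls the case of equality.

\begin{defn}
A \emph{star partition} of $G$ is a partition $V_G=V_1\cup\dots\cup V_k$ with $|V_i|\ge2$, together with \emph{centers} $c_i\in V_i$, such that $c_i$ is adjacent to every vertex of $L_i=V_i\setminus\{c_i\}$. No condition is placed on the other edges of $G$.
\end{defn}

\begin{lemma}\label{lem.star}
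Every graph without isolated vertices has a star partition.
\end{lemma}

\begin{proof}
Delete edges one at a time for as long as this creates no isolated vertex. In the graph that remains, every edge has an end of degree one. So each component is a star with at least one edge.
\end{proof}

\begin{thm}[\cite{BC,F,CHLN}]\label{thm.bound}
Every graph $G$ on $n$ vertices satisfies $\mc(G)\ge2\sqrt n-2$.
\end{thm}

\begin{proof}
Take a star partition $V_1,\dots,V_k$ and set $m=\max_i|V_i|$, so that $n\le km$. Fix $i$, and let $W$ be any minimal vertex cover omitting $c_i$. Then $W$ contains $L_i$. It also meets each $V_j$ with $j\ne i$, because $V_j$ contains an edge. Thus
\begin{equation}\label{eq.count}
\mc(G)\ \ge\ |W|\ =\ |L_i|+\sum_{j\ne i}|W\cap V_j|\ \ge\ (|V_i|-1)+(k-1).
\end{equation}
Choosing $i$ with $|V_i|=m$, we obtain
\begin{equation}\label{eq.amgm}
\mc(G)+2\ \ge\ k+m\ \ge\ 2\sqrt{km}\ \ge\ 2\sqrt n,
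\end{equation}
as required.
\end{proof}

The following graphs, which are also used in \cite{HH}, show that the bound is sharp.

\begin{example}\label{ex.H}
Let $n_1,\dots,n_k$ be positive integers with maximum $m\ge2$. Let $H=H(n_1,\dots,n_k)$ be the complete graph on $c_1,\dots,c_k$ with $n_i-1$ pendant vertices attached to $c_i$. It has $n_1+\dots+n_k$ vertices, none of them isolated.

The sets $\{c_1,\dots,c_k\}$ and $N_H(c_1),\dots,N_H(c_k)$ are vertex covers, and every vertex cover contains one of them. Each $N_H(c_i)$ is minimal, since each of its vertices is needed to cover an edge at $c_i$. As $|N_H(c_i)|=k+n_i-2$ and $k\le k+m-2$, we get
$$\mc(H)=k+m-2.$$
In particular, $H_s=H(s,\dots,s)$, with $s$ entries, has $s^2$ vertices and $\mc(H_s)=2s-2$.
\end{example}

\section{Graphs with $\mc(G)=2\sqrt n-2$ and the pairs $(\pd(G),\reg(G))$}\label{sec.class}

We begin with the classification and then turn to Question \ref{question}.

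\begin{thm}[\cite{HH}]\label{classification}
The graphs on $n=s^2$ vertices with $\mc(G)=2s-2$ are exactly $H_s$ and, when $s=2$, also $2K_2$ and $C_4$.
\end{thm}

\begin{proof}
Example \ref{ex.H} gives $\mc(H_s)=2s-2$, and all minimal vertex covers of $2K_2$ and of $C_4$ have two elements.

Conversely, suppose that $\mc(G)=2s-2$ and take a star partition of $G$. Equality holds throughout (\ref{eq.amgm}), so $k=m=s$. Since $n=s^2$, every $V_i$ has exactly $s$ elements.

\smallskip

\noindent\textbf{Case 1:} $s\ge3$. Fix $i$, and let $W$ be any minimal vertex cover omitting $c_i$. Both ends of (\ref{eq.count}) equal $2s-2$, so $W$ has exactly one vertex in each $V_j$ with $j\ne i$. That vertex is $c_j$, for otherwise $W$ would contain all $s-1\ge2$ vertices of $L_j$. Therefore
$$W_i=L_i\cup\{c_j\mid j\ne i\}$$
is the one and only minimal vertex cover omitting $c_i$.

It follows that no minimal vertex cover omits two centers, so the centers are pairwise adjacent. Next let $u\in L_j$, and let $v$ be any vertex other than $u$ and $c_j$. Some $W_i$ omits both $u$ and $v$: if $v$ is a center, take $c_i=v$; if $v\in L_h$, take $i\notin\{j,h\}$, which is possible because $k\ge3$. So $u$ and $v$ are not adjacent. Thus $c_j$ is the only neighbor of $u$, and $G=H_s$.

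\smallskip

\noindent\textbf{Case 2:} $s=2$. Here $V_1$ and $V_2$ are disjoint edges. Every vertex $v$ has degree at most $\mc(G)=2$, since a minimal vertex cover omitting $v$ contains $N_G(v)$. Hence the edges between $V_1$ and $V_2$ are pairwise disjoint. According as there are $0$, $1$ or $2$ of them, $G$ is $2K_2$, $H_2$ or $C_4$.
\end{proof}

To pass to Betti tables we need the invariants of the graphs in Example \ref{ex.H}. They follow from known formulas for chordal graphs \cite{DS,HVT}. We give a direct proof by the usual exact sequence for a colon ideal.

\begin{lemma}\label{lem.H}
The graph $H$ of Example \ref{ex.H} has $(\pd(H),\reg(H))=(k+m-2,1)$.
\end{lemma}

\begin{proof}
Put $J_i=I(H)+\langle c_1,\dots,c_i\rangle$, so that $J_0=I(H)$ and $J_k=\langle c_1,\dots,c_k\rangle$. Since $N_H(c_i)$ is a vertex cover containing $c_1,\dots,c_{i-1}$, we have
$$J_{i-1}:c_i=J_{i-1}+\langle N_H(c_i)\rangle=\langle N_H(c_i)\rangle.$$
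Multiplication by $c_i$ therefore gives exact sequences
$$0\longrightarrow \big(S/\langle N_H(c_i)\rangle\big)(-1)\longrightarrow S/J_{i-1}\longrightarrow S/J_i\longrightarrow0\qquad(1\le i\le k).$$
By (A), the module $S/J_k$ and all the left-hand terms have projective dimension at most $k+m-2$ and regularity at most $1$. Applying (B) for $i=k,\dots,1$ gives the same bounds for $S/J_0$. Conversely, $\pd(H)\ge\mc(H)=k+m-2$ by (C), and $\reg(H)\ge1$ because $I(H)$ has a minimal generator of degree two.
\end{proof}

\begin{thm}[\cite{HH}]\label{thm.reg}
If a graph $G$ on $n$ vertices has $\mc(G)=2\sqrt n-2$, then one of the following holds:
\begin{enumerate}
\item $G=2K_2$ and $(\pd(G),\reg(G))=(2,2)$;
\item $G=C_4$ and $(\pd(G),\reg(G))=(3,1)$;
\item $G=H_{\sqrt n}$ and $(\pd(G),\reg(G))=(2\sqrt n-2,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis makes $\sqrt n$ rational, so $n$ is a square and Theorem \ref{classification} leaves the three graphs listed. The ideal $I(2K_2)$ is generated by a regular sequence of two quadrics, so (A) gives (1). The ideal $I(C_4)=\langle x_1,x_3\rangle\langle x_2,x_4\rangle$ is the tensor product over $K$ of $\langle x_1,x_3\rangle\subseteq K[x_1,x_3]$ and $\langle x_2,x_4\rangle\subseteq K[x_2,x_4]$. Tensoring their minimal resolutions gives the minimal resolution
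$$0\to S(-4)\to S(-3)^4\to S(-2)^4\to I(C_4)\to0,$$
and (2) follows. Finally, (3) is Lemma \ref{lem.H} with $k=m=\sqrt n$.
\end{proof}

If $\pd(G)=2\sqrt n-2$, then (C) and Theorem \ref{thm.bound} force $\mc(G)=2\sqrt n-2$. Hence $\reg(G)=1$ unless $G=2K_2$. We finish with the projective dimensions that occur in regularity one.

\begin{thm}[\cite{HH}]\label{thm.spec}
Let $n\ge2$ and $p$ be integers. Some graph on $n$ vertices has $(\pd(G),\reg(G))=(p,1)$ if and only if $2\sqrt n-2\le p\le n-1$.
\end{thm}

\begin{proof}
The inequalities are necessary by (C) and Theorem \ref{thm.bound}. Suppose that they hold, so that $p\ge1$. As in \cite{HH}, split $p+2$ into nearly equal parts $k=\lfloor p/2\rfloor+1$ and $m=\lceil p/2\rceil+1\ge2$. Then
$$m+(k-1)=p+1\ \le\ n\ \le\ \lfloor(p+2)^2/4\rfloor=km.$$
So we can write $n=n_1+\dots+n_k$ with $n_1=m$ and $1\le n_i\le m$ for all $i$. By Lemma \ref{lem.H}, the graph $H(n_1,\dots,n_k)$ has $(\pd,\reg)=(k+m-2,1)=(p,1)$.
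\end{proof}

\end{document}
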